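\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}

\title{Multiple Photon Radiation in $W\to\ell\nu$ at Next-to-Leading
Logarithmic Accuracy and its Implications for the $W$ Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the number of photons and of the lepton energy and
direction in $W\to\ell\nu+n\gamma$ is derived in closed form. Photonic
corrections are included to all orders in $\alpha$, with next-to-leading
logarithms of the lepton mass, for electrons and muons and for any $W$
polarization. Corrections to the Poisson law and consequences for
measurements of the $W$ mass are obtained analytically.
\end{abstract}

\maketitle

\section{Introduction}

The $W$ boson mass, $M_W$, provides one of the sharpest tests of the standard
model. Hadron collider experiments now quote uncertainties of about
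10~MeV~\cite{cdf,cms}, while photon radiation from the decay lepton moves the
extracted value by roughly ten times this amount. For a lepton of mass $m$,
the size of the radiative corrections is set by
\begin{equation}
a=\frac{\alpha}{2\pi},\qquad L=\ln\frac{M_W^2}{m^2}.
\end{equation}
We call the terms $a^kL^k$ leading (LL) and the terms $a^kL^{k-1}$
next-to-leading (NLL) logarithms.

Baur, Han, Sobey and Zeppenfeld~\cite{bhsz} computed $\mu\nu\gamma\gamma$
production numerically at tree level. They found two photons above 0.1~GeV in
about 0.8\% of the events, and used a Poisson law as a guide to multiple
emission. Their integration was unstable for electrons, a problem solved in
Ref.~\cite{bs}. Virtual corrections and higher multiplicities were later
included by combining the ${\cal O}(\alpha)$ result with soft photon
exponentiation~\cite{winhac,sherpa} or with LL
resummation~\cite{horace,photos,rady}. Second order QED corrections have been
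added for $Z$ decays~\cite{kkmc,sherpa}, whereas Ref.~\cite{sherpa} treats $W$
decays at first order. Recent progress includes automated amplitude-level
exponentiation with second order remainders for lepton
colliders~\cite{price}, new resummation algorithms~\cite{showers}, and
two-loop electroweak amplitudes for the neutral current
process~\cite{twoloop}. (For parton showers, ``NLL'' refers to the terms
$a^kL^k$, which are leading here.) We know of no all-order NLL result for
$W$ decay, and of none for the photon multiplicity.

Here we derive one. The main result, Eqs.~(\ref{master}) and~(\ref{omega})
with the kernels~(\ref{K1}) and~(\ref{K2}), is a generating function for any
number of photons together with the momentum of the bare lepton. It contains
real and virtual corrections at NLL accuracy, and the logarithms of the photon
energy threshold to all orders. It replaces the Poisson estimate of
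Ref.~\cite{bhsz} and gives the two photon rate as an elementary formula.

\section{Calculational Details}

We consider an on-shell $W$ at rest, decaying to $\ell\nu$ and photons. Closed
fermion loops and additional fermion pairs are excluded, so the coupling
$\alpha=\alpha(0)$ does not run. Let $x=2E_\ell/M_W$, let $\hat n_\ell$ be the
lepton direction, and let $n$ count the photons with energy above $E_0$. We
abbreviate
\begin{equation}
u=1-x,\qquad p(x)=\frac{1+x^2}{1-x},\qquad
\varepsilon=e^{-\lambda}=\frac{2E_0}{M_W},\qquad h=t-1 .
\end{equation}
For any spin density matrix, the Born angular distribution is
$B=B_0+B_1+B_2$, where $B_J$ is a spherical harmonic of degree $J$ and
$B_0=1$. Rotational invariance forbids mixing between different $J$. The
normalized decay distribution is therefore described by three functions,
\begin{equation}
\big\langle t^n x^{N-1}\delta^2(\hat n_\ell-\hat n)\big\rangle
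=\frac1{4\pi}\sum_{J=0}^2G_J(t,N)\,B_J(\hat n).
\end{equation}
The probability of $n$ photons, $P_n$, is the coefficient of $t^n$ in
$G_0(t,1)$.

Our tools are the standard collinear~\cite{mn,jet} and soft~\cite{yfs}
factorization theorems. All formulas hold order by order in $a$, up to terms
suppressed by $\varepsilon$ or $m/M_W$ times logarithms. As usual, the limits
of small $\varepsilon$ and small $m$ are taken to commute. This is tested at
the end of the section. Integrals without limits run from 0 to 1.

We begin at first order, where the unpolarized rate is well known~\cite{bk}.
For a massless lepton, the $W\to\ell\nu\gamma$ amplitude is that of a neutral
vector boson times $p_\nu\cdot k/p_W\cdot k$, where $k$ is the photon
momentum~\cite{ghl}. With $v=2p_\ell\cdot k/M_W^2$, the photon has energy
fraction $z=u+v$, and its two helicities give
\begin{equation}
\frac{d\Gamma}{\Gamma_0}=\frac{a\,u}{v(u+v)^2}
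\left[x^2B(\hat n_\ell)+(1-v)^2B(-\hat n_\nu)\right]dx\,dv ,
\end{equation}
times the normalized measure on orientations. Averaging over rotations about
$\hat n_\ell$ multiplies $B_1$ and $B_2$ in the second term by $1-2r$ and
$1-6r+6r^2$, where $r=uv/[x(1-v)]$. The lepton mass matters only in the
collinear region. Including it, the $J=0$ density is $aT$, with
\begin{equation}
T(x,v)=\frac{u\,[x^2+(1-v)^2]}{v(u+v)^2}-\frac{2m^2}{M_W^2v^2},
\qquad \frac{m^2u}{M_W^2x}<v<x .
\end{equation}
For $m^2/M_W^2\ll v_0\ll1$, partial fractions give
\begin{equation}
\int_{v_0}^xT\,dv=-p\ln v_0+q(x),\qquad
q=p\,[\ln(xu)-1]-u+2u^2-u\ln u .
\label{q}
\end{equation}
Integration over the full range of $v$ yields the lepton spectra $af_J(x)$,
\begin{align}
f_0&=p\,(L+2\ln x-2)+2u^2-u\ln u,\nonumber\\
f_1&=f_0-2u(1+u)-\frac{2u^2}{x}\ln u,\qquad
f_2=f_0-\frac{6u}{x}-\frac{6u^2}{x^2}\ln u .
\end{align}
Integrating $T$ at fixed $z$ instead gives the photon spectrum
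$p(1-z)[L+\ln(1-z)-2]+z/3$. The first order mean number of photons is thus
\begin{equation}
\bar n=a\left[(L-2)\left(2\lambda-\tfrac32\right)+\tfrac{17}{12}-2\zeta_2\right].
\end{equation}
The virtual correction, including its weak part, is proportional to the Born
distribution and is fixed by the normalization. Hence
\begin{equation}
G_J=1+h\bar n+at\tilde f_J(N)+{\cal O}(a^2),\qquad
\tilde f_J(N)=\int dx\,\big(f_Jx^{N-1}-f_0\big).
\label{first}
\end{equation}
For all other functions of $x$ we define
$\tilde\phi(N)=\int dx\,\phi(x)(x^{N-1}-1)$.

To go beyond first order we use the fragmentation function method of Mele and
Nason~\cite{mn}, which was applied to the NLL electron spectrum of muon decay
in Ref.~\cite{am}. We combine it with the generating functions of jet
calculus~\cite{jet,track}. Recoil in sequential photon emission has also been
studied for energy loss spectra~\cite{baier}. Let $D(\lambda,\mu)$ be the
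average of $t^n(E_\ell/E)^{N-1}$ over the jet started by a lepton of energy
$E=E_0e^\lambda$, at the $\overline{\rm MS}$ factorization scale $\mu$.
Photons do not branch, so the evolution equation
$\partial D/\partial\ln\mu^2={\cal K}D$ is linear, and
\begin{equation}
G_J={\cal H}_J\,e^{L{\cal K}}D(\lambda,m).
\label{fact}
\end{equation}
The hard operator ${\cal H}_J$, taken at $\mu=M_W$, is independent of $m$.
NLL accuracy requires ${\cal H}_J$ and $D(\lambda,m)$ at one loop and
${\cal K}$ at two loops.

Each one-loop term describes a single emission, in which the lepton keeps the
fraction $x$ of its energy with some weight $\phi(x)$. On a function
$Y(\lambda)$ it acts as
\begin{equation}
t\int dx\,\phi(x)\left[x^{N-1}Y(\lambda+\ln x)-Y(\lambda)\right]
+h\,\Phi(\lambda)Y(\lambda),
\end{equation}
where $\Phi$ is the integrated weight of photons above threshold. The factor
$t$ may be kept for photons below threshold, since the bracket is then
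${\cal O}(\varepsilon)$. On $e^{s\lambda}$ this operator is multiplication by
$t\tilde\phi(N+s)+h\Phi(\lambda)$. The coefficients of $a$ in the three
factors of Eq.~(\ref{fact}) are
\begin{equation}
\begin{array}{lll}
{\cal K}: & \phi=p, & \Phi=2\lambda-\frac32,\\
D(\lambda,m):\quad & \phi=d\equiv-p\,(2\ln u+1),\quad
 & \Phi=\Phi_d\equiv2\lambda^2-2\lambda+{\rm const},\\
{\cal H}_J: & \tilde\phi=\tilde c_J\equiv\tilde f_J-L\tilde p-\tilde d,\quad
 & \Phi=\bar n/a-L(2\lambda-\frac32)-\Phi_d .
\end{array}
\label{ingr}
\end{equation}
The function $d$ is the initial condition of Refs.~\cite{mn,am}, and the last
line follows by matching to Eq.~(\ref{first}). The constant in $\Phi_d$
cancels in the result.

At two loops, a splitting with $x<1$ contains one or two real photons. We show
below that the corresponding weights $K_1(x)$ and $K_2(x)$ are independent of
$\lambda$, and that the two-loop kernel multiplies $e^{s\lambda}$ by
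$a^2Q(t,N+s)$, where
\begin{equation}
Q(t,N)=\int dx\left[K_1\,(tx^{N-1}-1)+K_2\,(t^2x^{N-1}-1)\right].
\label{Q}
\end{equation}

The evolution equation can now be solved exactly. The kernel has the form
${\cal K}=2ah\lambda+V(\partial_\lambda)$, with
$V(s)=at\tilde p(N+s)-\frac32ah+a^2Q(t,N+s)$. Differentiation with respect to
$L$ verifies that
\begin{equation}
e^{L{\cal K}}e^{s\lambda}
=\exp\left[(s+A)\lambda+L\int dy\,V(s+yA)\right],\qquad A=2ahL .
\label{evol}
\end{equation}
Since $\tilde p(N)=\frac32-2\gamma_E-\psi(N)-\psi(N+2)$, the LL part of the
exponent at $s=0$ contains
\begin{equation}
F(N)\equiv aLt\int dy\,\tilde p(N+yA)
=\frac{t}{2h}\left[\left(\tfrac32-2\gamma_E\right)A
-\ln\frac{\Gamma(N+A)\Gamma(N+A+2)}{\Gamma(N)\Gamma(N+2)}\right].
\end{equation}
Powers of $\lambda$ in the initial condition are evolved by differentiating
Eq.~(\ref{evol}) at $s=0$. They are already multiplied by $a$, so LL evolution
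suffices. It replaces $\lambda$ by $\lambda+F'$ and $\lambda^2$ by
$(\lambda+F')^2+F''$, where primes denote $\partial/\partial N$. Finally,
${\cal H}_J$ acts on $e^{A\lambda}$. The three functions $\Phi$ add up to
$h\bar n$ in the exponent, and we find
\begin{equation}
\ln G_J=h\bar n+4ah\lambda F'(N)+\Omega_J(t,N),
\label{nll}
\end{equation}
where
\begin{align}
\Omega_J(t,N)={}&F+a^2L\int dy\,Q(t,N+yA)
+at\big[\tilde d(N)+\tilde c_J(N+A)\big]\nonumber\\
&+2ah\big[F'^2-F'+F''\big].
\label{omega}
\end{align}

The threshold dependence can be completed to all orders. Soft photons are
emitted independently~\cite{yfs}, with a mean number $2a(L+2\ln x-2)$ per unit
of $\lambda$ that depends only on the final lepton energy. Therefore
\begin{equation}
\frac{\partial G_J}{\partial\lambda}
=2ah\left(L-2+2\frac{\partial}{\partial N}\right)G_J .
\end{equation}
It follows that $\ln G_J-h\bar n$ depends on $N$ and $\lambda$ only through
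$N+4ah\lambda$. Equation~(\ref{nll}) has this property to NLL accuracy, and we
arrive at
\begin{equation}
\boxed{\;G_J(t,N)=\exp\Big[h\bar n+\Omega_J(t,\,N+4ah\lambda)\Big].\;}
\label{master}
\end{equation}
The terms omitted from $\Omega_J$ are $a^kL^j$ with $j\le k-2$. Through second
order,
\begin{align}
\ln G_J={}&h\bar n+at\tilde f_J+a^2L\,Q(t,N)\nonumber\\
&+a^2th\left[L^2\tilde p'+4\lambda\tilde f_J'
+2L(\tilde c_J'+\tilde p''-\tilde p')\right]+{\cal O}(a^2L^0\lambda^0).
\label{second}
\end{align}

It remains to establish Eq.~(\ref{Q}) and to find $K_1$ and $K_2$. Their
fully differential QCD counterparts are known~\cite{track}, but there is a
shorter route. The two-loop kernel enters Eq.~(\ref{second}) only through the
term $a^2LQ$, and this would remain true if it depended on $\lambda$. It can
therefore be read off from second order rates.

Consider first its part at $x=1$. For large $N$ only soft photons contribute,
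so $\ln G_0-\ln P_0$ is exactly of first order in $a$. The square bracket in
Eq.~(\ref{second}) vanishes in this limit. The part at $x=1$ is thus
independent of $t$ and, as $t=1$ shows, of $\lambda$. The condition
$G_0(1,1)=1$ then fixes it as written in Eq.~(\ref{Q}).

At $t=1$ the kernel is the photonic part of the two-loop time-like splitting
function~\cite{cfp}. From Eq.~(15) of Ref.~\cite{am},
\begin{equation}
K_1+K_2=R\equiv2p\left[\ln x\ln u-\ln^2x-\Li(u)\right]
+\tfrac12(1+x)\ln^2x+2x\ln x+2-3x .
\label{R}
\end{equation}
To separate $K_1$, we use $\rho(x)=P_0^{-1}dP_1/dx$, whose moments are
$\partial_t\ln G_0$ at $t=0$. Equation~(\ref{second}) predicts that the
coefficient of $a^2$ in $\rho$ is
\begin{equation}
\rho^{(2)}=-L^2p\ln x-4\lambda f_0\ln x
+L\left[K_1-2\ln x\,(c_0+p\ln x-p)\right]+{\cal O}(L^0),
\label{rhoA}
\end{equation}
where $c_0=f_0-Lp-d=q+p\ln(xu)+u$.

We now compute the same quantity directly, as $\rho^{(2)}=\int T\delta\,dv$.
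Here $a\delta(x,v)$ is the relative virtual plus soft correction to
$\ell\nu\gamma$, minus that to $\ell\nu$. In $4-2\eta$ dimensions, with
$L_x=L+2\ln x$, photons below $E_0$ contribute $aS(x)$, where~\cite{tv}
\begin{equation}
S(x)=(L_x-2)\left(-\frac1\eta+\ln\frac{4E_0^2}{\mu^2}\right)
+L_x-\tfrac12L_x^2+2-2\zeta_2 .
\end{equation}
The soft part of $\delta$ is therefore
\begin{equation}
S(x)-S(1)=2\ln x\left[-\frac1\eta+\ln\frac{M_W^2}{\mu^2}
-2\lambda-L+1-\ln x\right].
\label{soft}
\end{equation}
For $v\gg m^2/M_W^2$, the one-loop amplitudes equal the massless ones times a
common factor that carries all dependence on $m$~\cite{mass}. This factor
cancels in $\delta$. If also $v\ll1$, what remains is the one-loop collinear
splitting function~\cite{split}. Setting $C_F=1$, $C_A=0$ in Eq.~(33) of
Ref.~\cite{rw}, and dividing by the tree-level function, gives the virtual part
\begin{equation}
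2\ln x\left(\frac1\eta+\ln\frac{\mu^2}{vM_W^2}\right)
+2\,\Li\!\left(1-\frac1x\right)-\frac1p .
\end{equation}
The poles cancel against Eq.~(\ref{soft}). With
$\Li(1-1/x)=-\Li(u)-\frac12\ln^2x$, the sum is
\begin{equation}
\delta=-2\ln x\,(\ln v+L+2\lambda)+w,\qquad
w=2\ln x-3\ln^2x-2\,\Li(u)-\frac1p .
\label{delta}
\end{equation}

The two ends of the $v$ range need no further calculation. At $v\sim1$ the
virtual part is independent of $m$. At $v\sim m^2/M_W^2$, quasi-collinear
factorization~\cite{esu} makes it a function of $x$, $vM_W^2/m^2$ and $\mu/m$
only. Choose $\mu=M_W$ in the first case and $\mu=m$ in the second. Then
Eq.~(\ref{soft}) shows that Eq.~(\ref{delta}) still holds, with $w$ replaced
by another function free of $L$ and $\lambda$. Each end has weight
${\cal O}(L^0)$, so this replacement changes only terms without logarithms.
Equation~(\ref{q}) gives
$\int T\,(\ln v+L)\,dv=\frac12pL^2+qL+{\cal O}(L^0)$, and hence
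\begin{equation}
\rho^{(2)}=-L^2p\ln x-4\lambda f_0\ln x+L\,[\,pw-2q\ln x\,]+{\cal O}(L^0).
\label{rhoB}
\end{equation}
The $L^2$ and $\lambda$ terms agree with Eq.~(\ref{rhoA}). The remaining
terms, together with Eq.~(\ref{R}), give
\begin{align}
K_1(x)&=p\left[\ln^2x+2\ln x\ln u-2\,\Li(u)\right]+2u\ln x-1,\label{K1}\\
K_2(x)&=\left[\tfrac12(1+x)-3p\right]\ln^2x+2(2x-1)\ln x+3u .\label{K2}
\end{align}
Both are independent of $\lambda$. The process dependent terms of $c_0$ and
$q$ have cancelled, as factorization requires.

The split of $R$ into $K_1$ and $K_2$ can be checked independently. The
integrals needed here and below are
\begin{gather}
\int p\ln x\,dx=\tfrac54-2\zeta_2,\qquad
\int p\ln^2x\,dx=4\zeta_3-\tfrac94,\nonumber\\
\int p\ln x\ln u\,dx=2\zeta_3+\tfrac32\zeta_2-3,\qquad
\int p\,\Li(u)\,dx=2\zeta_3-\tfrac32\zeta_2+\tfrac{13}8,\nonumber\\
\int(2u^2-u\ln u)\ln x\,dx=\tfrac12\zeta_2-\tfrac{20}9 .
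\label{ints}
\end{gather}
They give
\begin{equation}
\int K_1\,dx=4\zeta_3+6\zeta_2-14,\qquad
\int K_2\,dx=\tfrac{83}8-12\zeta_3 .
\end{equation}
The combination $\int(K_1+2K_2)\,dx$ counts photons. It must equal the
integral of the two-loop lepton to photon splitting function, which we have
not used so far. From Eq.~(2.11) of Ref.~\cite{gg},
\begin{align}
P^{(1)}_{\gamma}(z)={}&-\tfrac12+\tfrac92z+\left(\tfrac z2-8\right)\ln z
+2z\ln(1-z)+\left(1-\tfrac z2\right)\ln^2z\nonumber\\
&+p(1-z)\left[\ln^2(1-z)+4\ln z\ln(1-z)+8\,\Li(1-z)-8\zeta_2\right].
\end{align}
The first line integrates to 10. By the reflection formula for $\Li$ and
Eq.~(\ref{ints}), the second integrates to $6\zeta_2-20\zeta_3-\frac{13}4$.
Thus
\begin{equation}
\int P^{(1)}_\gamma\,dz=\tfrac{27}4+6\zeta_2-20\zeta_3=\int(K_1+2K_2)\,dx ,
\end{equation}
in exact agreement. The left side has $m\to0$ taken first, while $K_1$ was
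obtained with $\varepsilon\to0$ taken first, so the order of limits is tested
as well.

\section{Results and Discussion}

The numbers below are direct evaluations of the formulas, with
$M_W=80.37$~GeV, $\Gamma_W=2.085$~GeV and $\alpha=1/137.036$. Then $L=13.27$
for muons and $L=23.93$ for electrons.

The first term in the exponent of Eq.~(\ref{master}) is the Poisson law used
in Ref.~\cite{bhsz}, and $\Omega_0$ contains all corrections to it. Setting
$N=1$ in Eq.~(\ref{second}) and using Eq.~(\ref{ints}), we obtain through
second order
\begin{equation}
\sum_nP_nt^n=\exp\left[(t-1)\,\nu+t(t-1)\,\Delta\right],
\label{mult}
\end{equation}
with
\begin{align}
\nu&=\bar n+a^2\left[\left(6\zeta_2-8\zeta_3-\tfrac{29}8\right)L+C_1\right],\\
\Delta&=a^2\Big[\left(\tfrac54-2\zeta_2\right)L\,(L+4\lambda)
+\left(20\zeta_3+15\zeta_2-\tfrac{1769}{72}\right)L\nonumber\\
&\qquad\quad+\left(32\zeta_3+18\zeta_2-\tfrac{332}9\right)\lambda+C_2\Big].
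\label{Delta}
\end{align}
The constants $C_1$ and $C_2$ lie beyond NLL accuracy and have not been
calculated. They depend on neither $m$ nor $E_0$. The tree-level two photon
rate is the $a^2t^2$ term of Eq.~(\ref{mult}):
\begin{equation}
\frac{\Gamma(W\to\ell\nu\gamma\gamma)}{\Gamma_0}=\tfrac12\bar n^2+\Delta .
\label{two}
\end{equation}
This expression contains every logarithm of the lepton mass and of the
threshold. Since $C_2$ cancels between flavors, the muon rate determines the
electron rate up to power corrections.

Table~\ref{tab} lists the rates for $E_0=0.1$~GeV. Equation~(\ref{two}) gives
0.85\% for muons and 3.3\% for electrons. These values are close to the
0.77\% of Ref.~\cite{bhsz} and the approximately 1\% and 3\% of
Ref.~\cite{bs}. The comparison is only rough, because those calculations use
acceptance cuts and a transverse energy threshold and include initial state
radiation. With virtual corrections, the probabilities for exactly two photons
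become 0.75\% and 2.6\%. The Poisson law exceeds them by about 7\% and 5\%.
The reason is recoil: a lepton that has emitted a hard photon radiates less
afterwards.

For the $W$ mass one needs the lepton distribution summed over photons. At
$t=1$, Eq.~(\ref{master}) reduces to
\begin{equation}
G_J(1,N)=\exp\left[a\tilde f_J(N)+a^2L\,\tilde R(N)\right].
\label{spec}
\end{equation}
The first term describes independent repetition of the exact first order
energy loss. The second is the only NLL correction to this picture, to all
orders, and it is the same for all $W$ polarizations. Its effect depends
strongly on the observable. It changes the mean lepton energy, and the mean
transverse momentum, by the relative amount
\begin{equation}
a^2L\,\tilde R(2)=a^2L\left(\tfrac{16}3\zeta_2-\tfrac{142}{27}\right).
\end{equation}
This corresponds to $+5$~MeV in $M_W$ for muons and $+9$~MeV for bare
electrons.

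The Jacobian peak is far less sensitive. To see this, take a $W$ without
transverse momentum, fold the decay with a Breit--Wigner distribution, and work
to leading order in $g=\Gamma_W/2M_W$. The Fourier transform of the
distribution in $\xi=\ln(2p_T/M_W)$ is needed at frequencies $\omega\sim1/g$.
There it is a product of $e^{-g|\omega|}$ from the resonance,
$(i\omega)^{-1/2}$ from the Jacobian, and Eq.~(\ref{spec}) at
$N\simeq i\omega$. The first term of Eq.~(\ref{spec}) gives $N^{-\beta}$, with
$\beta=2a(L-2)$, as in the radiatively corrected $Z$ line shape~\cite{cahn}.
Writing $\kappa=\frac12+\beta$ and $g+i\xi=be^{-i\varphi}$, the distribution
is proportional to
\begin{equation}
\sigma_\kappa(\xi)={\rm Re}\int_0^\infty\!d\omega\,
\frac{e^{-(g+i\xi)\omega}}{(i\omega)^{\kappa}}
=\Gamma(1-\kappa)\,b^{\kappa-1}
\cos\left[\frac{\pi\kappa}2-(1-\kappa)\varphi\right].
\end{equation}
Its derivative is proportional to $\sin[(2-\kappa)\varphi-\pi\kappa/2]$, so
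the peak lies at
\begin{equation}
2p_T=M_W-\frac{\Gamma_W}2\tan\varphi,\qquad
\varphi=\frac{\pi\kappa}{4-2\kappa}.
\end{equation}
Without the Jacobian factor, $\kappa=\beta$, and the first order shift takes
the form $-\pi\beta\Gamma_W/8$ quoted in Ref.~\cite{bhsz}. With it, radiation
lowers $2p_T$ at the peak by 53~MeV for muons and 107~MeV for bare electrons.

Near $x=1$ we have $R\simeq-4\ln u-5$. Up to normalization, the second term of
Eq.~(\ref{spec}) then supplies the factor $1+a^2L\,(4\ln N+4\gamma_E-5)/N$. It
adds $-a^2L\,(4\gamma_E-5-4\partial_\kappa)\sigma_\kappa$ to the slope of the
distribution. At the peak the curvature is
$-\Gamma(3-\kappa)\,b^{\kappa-3}\cos\varphi$, with $b=g/\cos\varphi$, and the
peak moves by
\begin{equation}
\delta\xi=-\frac{a^2L\,b^2}{(1-\kappa)(2-\kappa)}
\left\{4\left[\psi(1-\kappa)+\gamma_E-\ln b
+\left(\frac\pi2+\varphi\right)\tan\varphi\right]-5\right\}.
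\end{equation}
This amounts to only $-0.005$~MeV in $M_W$ for muons and $-0.011$~MeV for
electrons. A template fit also depends on the fit window, the $W$ transverse
momentum and the detector response. Its shift must be found by folding
Eq.~(\ref{spec}) with these effects, which we have not done.

In summary, we have obtained the joint distribution of the photon number and
the lepton momentum in polarized $W$ decay, to all orders at NLL accuracy. It
gives the corrections to the Poisson law for every multiplicity, and an
analytic two photon rate for both electrons and muons. The NLL correction to
independent emission is worth 5--9~MeV in the mean lepton momentum but is
negligible for the position of the ideal Jacobian peak. The calculation covers
photonic corrections to the decay. It does not include non-logarithmic
${\cal O}(\alpha^2)$ terms, fermion pair emission, or radiation in $W$
production and its interference with the decay. The kernels $K_1$ and $K_2$
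are process independent and apply to other reactions with bare leptons.

\begin{table}[h]
\caption{Fractions of $W\to\ell\nu$ decays (in percent) with photons above
$E_0=0.1$~GeV in the $W$ rest frame. The Poisson columns use the mean
$\bar n$. The others use Eqs.~(\ref{mult})--(\ref{two}) with $C_1=C_2=0$. The
omitted constants enter multiplied by $a^2=1.3\times10^{-6}$, and power
corrections affect the last digit.}
\label{tab}
\begin{tabular}{lcccc}
\hline\hline
 & \multicolumn{2}{c}{$W\to\mu\nu$} & \multicolumn{2}{c}{$W\to e\nu$}\\
 & Poisson & this work & Poisson & this work\\
\hline
two photons, tree level & 0.91 & 0.85 & 3.51 & 3.30\\
$P_0$ & 87.36 & 87.36 & 76.71 & 76.72\\
$P_1$ & 11.81 & 11.86 & 20.34 & 20.49\\
$P_2$ & 0.80 & 0.75 & 2.70 & 2.57\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
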